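# On the Kähler geometry of finite-type $k$-surfaces in three-dimensional hyperbolic space.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Smith attached a Steiner point to each cusp of a finite-type $k$-surface in $\mathbb{H}^3$, and proved that these points satisfy a balancing identity and a Schläfli-type formula. Both results give partial information about one complex-valued $2$-form on the space of such surfaces. We compute this form: for every $k$ and on every stratum, it is a universal multiple of the Weil–Petersson form of the induced metric. It follows that the functional in Smith's formula is, up to sign, a potential for the latter form. We prove that it is a Kähler potential, modulo the Möbius group, whenever the winding number of some end equals the degree of the Gauss map, and that this can fail, in every degree greater than $2$, when the two differ by one. For embedded surfaces, we obtain a family of Kähler metrics on $\mathcal{M}_{0,n}$, all symplectomorphic to the Weil–Petersson metric, and we show that the Steiner points interpolate between the dihedral angles of ideal polyhedra and the accessory parameters of Fuchsian uniformization.

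## 1 - Introduction.

**1.1 - Overview.** Fix $0<k<1$. A complete, connected, immersed surface $(S,e)$ in $\mathbb{H}^3$ is called a *finite-type $k$-surface* when its area is finite and its extrinsic curvature equals $k$. In [19], Smith showed that each of its $n$ cusps has a canonical axis. The $j$'th cusp winds $m_j$ times around this axis and converges to one of its end-points, the *extremity* $z_j\in\hat{\mathbb{C}}$. The other end-point $\zeta_j$ is its *Steiner point*. The space of these surfaces is a union of complex manifolds, called *strata*, on which $z_1,\cdots,z_n$ are local holomorphic coordinates.

The main results of [19] are the identity

$$\sum_{j=1}^n m_jK[z_j,\zeta_j]=0,\qquad K[z,\zeta]:=\frac{(Z-z)(Z-\zeta)}{z-\zeta}\partial_Z,\tag{1.1}$$

and the Schläfli-type formula

$$d\mathcal{E}_k=4\pi\,\mathrm{Re}\sum_{j=1}^n\frac{m_j\,dz_j}{z_j-\zeta_j}.\tag{1.2}$$

Here $\mathcal{E}_k$ is the renormalized integral of the mean curvature minus $2(1+k)$ times the generalized volume. It is defined where all the extremities are finite, and (1.2) is the only property of it that we will use.

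Both results bear on the Möbius-invariant, complex-valued $2$-form

$$\Omega:=\sum_{j=1}^n m_j\frac{d\zeta_j\wedge dz_j}{(\zeta_j-z_j)^2}.\tag{1.3}$$

Identity (1.1) is equivalent to the statement that the Möbius orbits lie in the kernel of $\Omega$, and (1.2) shows that the real part of $\Omega$ vanishes. Our first result determines $\Omega$ completely.

If $\mathrm{I}$ is the induced metric, then $h:=(1-k)\mathrm{I}$ is a complete hyperbolic metric of finite area. This defines a map $\tau$ from each stratum, locally, to the Teichmüller space of $S$. We normalize the Weil–Petersson form by setting, for harmonic Beltrami differentials $\mu$ and $\mu'$,

$$\omega_{\mathrm{WP}}(\mu,\mu'):=2\,\mathrm{Im}\int_S\overline{\mu}\mu'\,\mathrm{dArea}_h.$$

**Theorem 1.1.1**

*For all $0<k<1$, and on every stratum,*

$$2\pi i\sum_{j=1}^n m_j\frac{d\zeta_j\wedge dz_j}{(\zeta_j-z_j)^2}=\tau^*\omega_{\mathrm{WP}}.\tag{1.4}$$

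*Consequently,*

$$-i\partial\overline{\partial}\mathcal{E}_k=\tau^*\omega_{\mathrm{WP}}.\tag{1.5}$$

**Remark 1.1.1.** Theorem 1.1.1 is proven in Section 4.1. The proof of (1.4) uses neither (1.1) nor (1.2). Its imaginary part is the lagrangian property of [19, Theorem 1.5.1], and its contraction with Möbius vector fields gives (1.1), as we show in Section 4.2.

The map $\tau$ is not holomorphic in general, so that (1.5) does not determine the sign of the Levi form of $\mathcal{E}_k$. It is natural to ask whether $-\mathcal{E}_k$ is always a Kähler potential modulo the Möbius group. Recall that the hyperbolic Gauss map of $(S,e)$ extends to a ramified cover of $\hat{\mathbb{C}}$, of local degree $m_j$ at the $j$'th end. We call its degree $q$ the *degree* of the stratum.

**Theorem 1.1.2**

*(A) Suppose that $m_j=q$ for some $j$. Then, for all $0<k<1$, $-\mathcal{E}_k$ is plurisubharmonic on the stratum, and the kernel of its Levi form is exactly the tangent space of the Möbius orbit.*

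*(B) For every $q\geq3$, there is a stratum of degree $q$, with $m_j=q-1$ for some $j$, on which $-\mathcal{E}_k$ is not plurisubharmonic for any $0<k<1$.*

**Remark 1.1.2.** Theorem 1.1.2 is proven in Sections 5.2 and 5.3. Part $(A)$ places no restriction on the genus, and it applies to all strata of degree $1$ or $2$. The answer to the above question is thus affirmative for all strata of degree $q$ if and only if $q\leq2$. We do not determine the signature of the Levi form on every individual stratum.

**1.2 - Applications to embedded surfaces.** Surfaces of degree $1$ bound convex sets, and there is exactly one for each set of $n\geq3$ extremities. Their stratum, with labelled ends and modulo the Möbius group, is therefore the moduli space $\mathcal{M}_{0,n}$.

**Theorem 1.2.1**

*For all $0<k<1$, the form $\omega_k:=-i\partial\overline{\partial}\mathcal{E}_k$ descends to a Kähler form on $\mathcal{M}_{0,n}$, and*

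$$\tau:(\mathcal{M}_{0,n},\omega_k)\to(\mathcal{M}_{0,n},\omega_{\mathrm{WP}})$$

*is a global symplectomorphism.*

We also identify both ends of this family. Let $P:=\{z_1,\cdots,z_n\}\subset\mathbb{C}$, and let $e^{2w_0}|dz|^2$ be the Poincaré metric of $\hat{\mathbb{C}}\setminus P$. The *accessory parameters* $c_j$ are defined by

$$2(w_{0,zz}-w_{0,z}^2)=\sum_{j=1}^n\left(\frac{1}{2(z-z_j)^2}+\frac{c_j}{z-z_j}\right).\tag{1.6}$$

Let $\alpha_{jl}$ be the exterior dihedral angle of the convex hull of $P$ in $\mathbb{H}^3$ along the geodesic from $z_j$ to $z_l$. We set $\alpha_{jl}=0$ if this geodesic is not an edge, and $\alpha_{jl}=\pi$ for the sides of a planar hull.

**Theorem 1.2.2**

*In degree $1$, locally uniformly in $(z_1,\cdots,z_n)$,*

$$\lim_{k\to1}\frac{1}{\zeta_j-z_j}=c_j\qquad\text{and}\qquad\lim_{k\to0}\frac{1}{\zeta_j-z_j}=\frac{1}{2\pi}\sum_{l\neq j}\frac{\alpha_{jl}}{z_l-z_j}.$$

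**Remark 1.2.1.** Theorem 1.2.1 is proven in Section 5.4, and Theorem 1.2.2 in Section 6. By the latter, as $k\to1$, (1.1) tends to the three classical linear relations between the accessory parameters. As $k\to0$, the right-hand side of (1.2) tends to the polyhedral Schläfli form $\sum_{j<l}\alpha_{jl}\,d\log|z_j-z_l|^2$.

**1.3 - Earlier work.** Our results have antecedents at both ends of the interval $]0,1[$. Zograf & Takhtajan [22] proved that the Liouville action generates the accessory parameters and is, up to sign, a potential for the Weil–Petersson metric of $\mathcal{M}_{0,n}$. For its relation to renormalized volume, see [10]. For ideal polyhedra, David & Eynard [4] obtained a Kähler metric from the hyperbolic volume, and Charbonnier, David & Eynard [3] identified its Kähler form with the Weil–Petersson form of the polyhedral surface. Lam [11] compared the Goldman and Weil–Petersson forms on spaces of circle patterns. For closed $k$-surfaces in hyperbolic ends, Schläfli formulae and real symplectic identities are due to Bonsante, Mondello & Schlenker [2] and to Mazzoli [13].

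The bijectivity of $\tau$ in Theorem 1.2.1 is a smooth analogue of Rivin's theorem [15]. It can also be deduced from recent work of Luo, Luo & Rao [12] and Zhao [21] on the Weyl problem. The new assertions of that theorem are that $\omega_k$ is Kähler, and that $\tau$ is a symplectic diffeomorphism.

Several of our tools are borrowed. The bundle of Section 2.2 is used as in [7]. The flux of Section 2.4 is of the type introduced for constant mean curvature in [9] and for other curvatures in [16]. The connections $A$ and $A_0$ of Section 3.1 belong to the complex landslide family of [2] (see also [8]), and the flux form is proportional to the derivative of this family at $A$. We express $\omega_{\mathrm{WP}}$ as a cup product following Goldman [6]. The determinants in Section 5.1 play the same role as in Blaschke's proof of the infinitesimal rigidity of ovaloids.

**1.4 - Notation.** We write $\kappa:=\sqrt{1-k}$ and $G:=\mathrm{PSL}(2,\mathbb{C})$. The unit normal $N$ is chosen so that the shape operator $B:=\nabla N$ is positive definite. We orient $S$ by $J:=N\times\cdot$, and $\mathrm{dArea}$ is the area form of $\mathrm{I}$. Products of vector-valued forms include the wedge product of their form parts.

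**1.5 - Structure.** Section 2 expresses the Steiner points as periods of a closed $1$-form. Section 3 represents tangent vectors to strata by sections of a flat bundle, in a complex-linear manner. Section 4 proves (1.4) by Stokes' Theorem. Section 5 studies positivity, and Section 6 the limits in $k$.

## 2 - Steiner points as periods.

**2.1 - Overview.** We describe the flat bundle of Killing fields, state the results of [19] that we need, and then show that $m_jK[z_j,\zeta_j]$ can be computed along any loop around the $j$'th end.

**2.2 - Killing fields.** We use the upper half-space $\{(z,t)\ |\ z\in\mathbb{C},\ t>0\}$, oriented so that the orthonormal frame

$$(\epsilon_1,\epsilon_2,\epsilon_3):=(t\partial_{\mathrm{Re}z},\ t\partial_{\mathrm{Im}z},\ -t\partial_t)$$

is positive. Let $(\theta^1,\theta^2,\theta^3)$ be the dual frame. Extend the inner and cross products complex-bilinearly to $E:=\mathrm{T}\mathbb{H}^3\otimes\mathbb{C}$. The connection

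$$D_X\xi:=\nabla_X\xi+iX\times\xi$$

is flat and preserves both products. Its parallel sections are the fields $R+iY$, where $Y$ is a Killing field and $\nabla_XY=R\times X$. This identifies $(E,D)$ with the trivial bundle whose fibre is the Lie algebra $\mathfrak{g}$ of $G$, and the cross product with the bracket. In particular, $E$-valued forms can be integrated.

Setting $\epsilon:=\epsilon_1-i\epsilon_2$, we compute

$$D\epsilon_3=(\theta^1+i\theta^2)\epsilon\qquad\text{and}\qquad D\epsilon=-\theta^3\epsilon.\tag{2.1}$$

We also view elements of $\mathfrak{g}$ as vector fields $(a+bZ+cZ^2)\partial_Z$ on $\hat{\mathbb{C}}$. This identification is complex-linear, with

$$\partial_Z=i\epsilon/t,\qquad Z\partial_Z=-i\epsilon_3+iz\epsilon/t,\tag{2.2}$$

and, for $\eta=a+bZ+cZ^2$ and $\eta'=a'+b'Z+c'Z^2$,

$$\langle\eta,\eta'\rangle=2(ac'+a'c)-bb',\qquad\eta\times\eta'=\eta'\partial_Z\eta-\eta\,\partial_Z\eta'.\tag{2.3}$$

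We identify $G$ with the bundle of positive orthonormal frames by letting it act on the frame $(\epsilon_1,\epsilon_2,\epsilon_3)$ at $(0,1)$.

**2.3 - The ends.** We use the following results of Smith. Numbers refer to the arXiv version of [19].

**(S1)** ([17], [18] and [19, Sections 1.2, 1.3 and 1.6].) We have $S=\overline{S}\setminus\{p_1,\cdots,p_n\}$ with $\overline{S}$ compact. The Gauss map $\phi$, sending each point to the end-point of its normal ray, extends to a ramified cover $\overline{S}\to\hat{\mathbb{C}}$. It is unramified over $S$, and sends $p_j$ to $z_j$ with local degree $m_j$. Every such marked cover, with $S$ of hyperbolic type, arises from exactly one finite-type $k$-surface. In degree $1$, the surface bounds a convex set with ideal boundary $\{z_1,\cdots,z_n\}$.

**(S2)** ([19, Theorem 3.1.1 and Sections 3.1 and 4.1–4.3].) The $j$'th end has the form $M\circ\Phi[u]$, where $M\in G$ sends $(\infty,0)$ to $(z_j,\zeta_j)$, and

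$$\Phi[u](x,y):=\big(e^{y+ix}(u+iu_x),e^y\big),\qquad x\in\mathbb{R}/2\pi m_j\mathbb{Z},\quad y\geq y_0.$$

The real function $u$ lies in the Fréchet algebra $\mathcal{A}$ of functions having a termwise differentiable asymptotic series $\sum a_{\lambda,\mu}e^{i\lambda x-\mu y}$. The indices run over the semigroup generated by the pairs

$$\big(\lambda,\sqrt{k\lambda^2+\kappa^2}\big),\qquad\lambda\in\tfrac{1}{m_j}\mathbb{Z}.$$

The series of a smooth function of $(u,Du,D^2u)$ is obtained by formal substitution. The coefficient $r:=a_{0,\kappa}$ is non-zero, and we take it to be positive, replacing $(x,u)$ by $(x+\pi,-u)$ if necessary. The condition $M(0)=\zeta_j$ means that $a_{\pm1,1}=0$.

**(S3)** ([19, Theorems 5.2.5 and 3.1.1(B)].) Locally in a stratum, the surfaces form a smooth family of immersions of a fixed surface $S$, parametrised by $(z_1,\cdots,z_n)$. Over each end, $M\in G$ and $u\in\mathcal{A}$ depend smoothly on the parameters.

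We record some direct consequences. For some $\delta>0$ with $\kappa+\delta\leq1$,

$$u=re^{-\kappa y}+O(e^{-(\kappa+\delta)y}),\tag{2.4}$$

and this may be differentiated in $x$, in $y$ and in the parameters. When $M=\mathrm{Id}$, writing $\mathcal{C}:=(1+(u+u_y)^2)^{-1/2}$,

$$N=\mathcal{C}\big(\cos(x)\epsilon_1+\sin(x)\epsilon_2+(u+u_y)\epsilon_3\big),\qquad|\mathrm{dArea}|=\mathcal{C}^{-1}(u+u_{xx})\,dxdy.\tag{2.5}$$

The metric $\mathrm{I}$ is uniformly equivalent to $e^{-2\kappa y}dx^2+dy^2$. The *standard frame* of the end is the positive frame whose first vector points along $\partial_x$ and whose third vector is $N$. As an element of $G$, it has the form

$$M\circ(Z\mapsto e^{y+ix}Z)\circ\Gamma(u,u_x,u_y),\tag{2.6}$$

for a fixed smooth function $\Gamma$.

Over an end, we measure sections of $e^*E$ by their components in the standard frame, and forms by their values on $\partial_x$ and $\partial_y$. We say that such an object *decays* when it is exponentially small in $y$, together with all its derivatives. By (2.6), $D$ preserves this property. We let $\gamma_j$ be a loop $\{y=\text{const}\}$, oriented by increasing $x$. This is its orientation as a boundary component of the compact part of $S$.

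**2.4 - The flux.** We view complex endomorphisms of $\mathrm{T}S$ as $1$-forms with values in $e^*E$. For two such forms,

$$U\times U'=\big(\mathrm{Tr}(U)\mathrm{Tr}(U')-\mathrm{Tr}(UU')\big)N\,\mathrm{dArea}.\tag{2.7}$$

If $\nabla^{\mathrm{I}}$ is the Levi-Civita connection of $\mathrm{I}$, extended so that $N$ is parallel, then

$$D=\nabla^{\mathrm{I}}+(JB+i\,\mathrm{Id})\times\cdot,\qquad DN=B-iJ.\tag{2.8}$$

Define the *flux form* by

$$F:=JB+ik\,\mathrm{Id}=N\times\nabla N+ik\,de.$$

**Lemma 2.4.1**

*The form $F$ is closed, and its periods are*

$$\Pi_j:=\int_{\gamma_j}F=-2\pi i\,m_jK[z_j,\zeta_j].\tag{2.9}$$

**Proof:** The tangential part of $DF$ vanishes by the Codazzi equation. Since $\mathrm{Tr}(JB)=0$, (2.7) and (2.8) show that its normal part is $(2\det(B)-2k)N\,\mathrm{dArea}=0$.

To prove (2.9), we may suppose that $M=\mathrm{Id}$, so that $K[z_j,\zeta_j]=-Z\partial_Z$. By (2.6), for $l\in\{-1,0,1\}$, there is a smooth function $G_l$ such that

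$$\langle F(\partial_x),Z^{l+1}\partial_Z\rangle=e^{l(y+ix)}G_l(u,Du,D^2u).$$

We integrate over $\gamma_j$ and let $y$ tend to infinity. For $l=-1$, the limit is zero. When $u=0$, we have $F(\partial_x)=\epsilon_3$, so that $G_0(0)=-i$ by (2.2). For $l=0$, the limit is therefore $-2\pi im_j$.

For $l=1$, only the terms of the series of $G_1(u,Du,D^2u)$ with $\lambda=-1$ contribute. The term indexed by the generator $(-1,1)$ is a multiple of $a_{-1,1}$, and so vanishes. Every other index $(-1,\mu)$ is a sum of at least two generators, so that, by the triangle inequality,

$$\mu\geq\sqrt{k+4\kappa^2}>1.$$

The limit is therefore zero. By (2.3), these three pairings give $\Pi_j=2\pi im_jZ\partial_Z$. $\square$

## 3 - First-order variations.

**3.1 - Overview.** We first describe variations by moving frames. Since $S$ is open, it is parallelisable. The family of (S3) thus has a smooth family of positive frames $g:S\to G$ with third vector $N$, which differ over each end from the standard frames by a rotation through a fixed multiple of $x$. In these frames,

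$$A:=g^{-1}dg=aN+\beta+i\theta\qquad\text{and}\qquad F=\beta+ik\theta,$$

where $a$ is the connection form of $\mathrm{I}$, and $\theta$ and $\beta$ are the $\mathbb{R}^2$-valued forms representing $\mathrm{Id}$ and $JB$. Gauss' equation reads $da=\kappa^2\mathrm{dArea}$. The form

$$A_0:=aN+i\kappa\theta$$

takes values in $\mathbb{R}N\oplus i\mathbb{R}^2\cong\mathfrak{sl}(2,\mathbb{R})$. It defines a flat connection $D_0$, which is that of the hyperbolic structure $h$.

Denote by a dot the derivative of components along a one-parameter family of frames, and let $\xi:=g^{-1}\dot{g}$, viewed as a section of $e^*E$. Then $\mathrm{Im}\,\xi=\dot{e}$ and $\dot{A}=D\xi$. In particular, $\langle D\xi,N\rangle=\dot{a}$ is real. Furthermore, the derivative of $F$, considered as a $\mathfrak{g}$-valued form, is $\dot{F}+\xi\times F$.

Given a tangent vector $v$ to the stratum, write $\xi^0_v$ for the section obtained from the above family. By (2.4) and (2.6), over each end,

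$$\xi^0_v=\eta^0_v+O(e^{-\kappa y})\qquad\text{and}\qquad\dot{A}_0=O(e^{-\kappa y}),\tag{3.1}$$

where $\eta^0_v:=\dot{M}M^{-1}\in\mathfrak{g}$. The map $v\mapsto\xi^0_v$ need not be complex-linear. We now replace it by one that is.

**3.2 - The canonical lift.** Let $f_v:=\mathrm{Im}\langle\xi^0_v,N\rangle$ be the normal variation, and set $\psi_v:=f_{iv}+if_v$. The map $v\mapsto\psi_v$ is complex-linear. Since $\det(DN)=-\kappa^2\neq0$, every complex function $\psi$ determines a unique section $\xi[\psi]$ of $e^*E$ such that

$$\langle\xi[\psi],N\rangle=\psi\qquad\text{and}\qquad\langle D\xi[\psi],N\rangle=0.$$

Indeed, $\xi[\psi]=\psi N+W$, where the tangent field $W$ solves $\langle W,DN\rangle=d\psi$. Note that $\xi[\langle\eta,N\rangle]=\eta$ for all $\eta\in\mathfrak{g}$. We define

$$\xi_v:=\xi[\psi_v]\qquad\text{and}\qquad\sigma_v:=D\xi_v.$$

Both are complex-linear in $v$, and $\sigma_v$ is a complex endomorphism of $\mathrm{T}S$. We write $\sigma_v=\sigma=\sigma_{\mathrm{re}}+i\sigma_{\mathrm{im}}$.

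**Lemma 3.2.1**

*For each $j$, there exists $\eta_j\in\mathfrak{g}$, taking the values $dz_j(v)$ at $z_j$ and $d\zeta_j(v)$ at $\zeta_j$, such that $\xi_v-\eta_j$ decays over the $j$'th end. In particular, $\sigma_v$ decays, and if it vanishes identically then $v$ is tangent to the Möbius orbit. Furthermore, $\xi_v-\xi^0_v$ is bounded.*

**Proof:** Suppose that $M=\mathrm{Id}$ at the base point. By (2.2) and (2.5),

$$f_v=\mathrm{Im}\langle\eta^0_v,N\rangle+\mathcal{C}\dot{u},\qquad\langle Z\partial_Z,N\rangle=-\mathcal{C}(u_x+iu_y),\qquad\langle\partial_Z,N\rangle=i\mathcal{C}e^{-y-ix}.$$

Since $z_j$ is holomorphic, $\eta^0_{iv}-i\eta^0_v$ vanishes at $\infty$, and is thus a combination of $\partial_Z$ and $Z\partial_Z$. By (2.4), there is therefore a constant $c\in\mathbb{C}$ such that

$$\psi_v=\langle\eta^0_v,N\rangle+ce^{-\kappa y}+O(e^{-(\kappa+\delta)y}).$$

The leading term of $\langle Z\partial_Z,N\rangle$ is $i\kappa re^{-\kappa y}$, and $r\neq0$. Adding a multiple of $Z\partial_Z$ to $\eta^0_v$, we obtain $\eta_j$, with the stated values at $\infty$ and $0$, such that

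$$\psi:=\psi_v-\langle\eta_j,N\rangle=O(e^{-(\kappa+\delta)y}).$$

Evaluated on $\partial_x$ and $\partial_y$, the equation $\langle W,DN\rangle=d\psi$ is a $2\times2$ system with bounded coefficients. By (2.5), its determinant is $\pm\kappa^2\mathcal{C}^{-1}(u+u_{xx})$, which is comparable to $e^{-\kappa y}$. It follows that $\xi_v-\eta_j=\xi[\psi]$ is $O(e^{-\delta y})$, and likewise for its derivatives. Since $Z\partial_Z$ is bounded over the end, the last assertion follows from (3.1).

Finally, if $\sigma_v=0$, then $\xi_v$ is an element of $\mathfrak{g}$. For each $j$, $\xi_v-\eta_j$ is a Killing field bounded over the $j$'th end, and so vanishes at $z_j$. Thus $\xi_v$ generates $v$. $\square$

**Lemma 3.2.2**

*(1) $\mathrm{Tr}(\sigma)=\mathrm{Tr}(JB\sigma)=0$. Each of $\sigma_{\mathrm{re}}$ and $\sigma_{\mathrm{im}}$ has strictly negative determinant wherever it does not vanish.*

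*(2) With $\varphi:=\sigma_{\mathrm{re}}+ik\sigma_{\mathrm{im}}$, the form $\varphi+\xi_v\times F$ is closed, and its period along $\gamma_j$ is $\eta_j\times\Pi_j$.*

*(3) With $\dot{A}_0$ as in (3.1), $i\kappa\sigma_{\mathrm{im}}=\dot{A}_0+D_0\nu$ for some bounded section $\nu$ of $\mathbb{R}N\oplus i\mathrm{T}S$.*

**Proof:** Both $\langle\xi_v-\xi^0_v,N\rangle$ and $\langle D(\xi_v-\xi^0_v),N\rangle$ are real. We may thus write $\xi_v-\xi^0_v=\rho N+U+iV$, with $\rho$ real and $U$, $V$ real and tangent. Differentiating $\rho$ and using (2.8), we find that

$$0=\mathrm{Im}\langle U+iV,(B-iJ)X\rangle=\langle BV+JU,X\rangle$$

for all $X$. Hence $U=JBV$, that is

$$\xi_v=\xi^0_v+A(V)+(\rho-a(V))N.$$

Over any compact subset of $S$, $\xi_v$ is therefore the variation of another family of frames of the same surfaces. It is obtained by composing with the flow of $V$ and rotating about $N$ at the rate $\rho-a(V)$. For this new family,

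$$\dot{a}=0,\qquad\dot{\beta}=\sigma_{\mathrm{re}},\qquad\dot{\theta}=\sigma_{\mathrm{im}}.$$

Differentiating $da=\kappa^2\mathrm{dArea}$ gives $\mathrm{Tr}(\sigma_{\mathrm{im}})=0$. Replacing $v$ by $iv$ gives $\mathrm{Tr}(\sigma_{\mathrm{re}})=0$. By (2.7) and (2.8), the normal part of the equation $D\sigma=0$ then reads $\mathrm{Tr}(JB\sigma)=0$. The determinant is a quadratic form of signature $(1,2)$ on real trace-free matrices, and it is positive on $JB$. It is thus negative definite on the orthogonal complement of $JB$, and (1) follows.

For the new family, $\dot{F}=\varphi$. Assertion (2) is thus the derivative of Lemma 2.4.1, since the derivative of $K[z_j,\zeta_j]$ in the direction $v$ is $\eta_j\times K[z_j,\zeta_j]$.

Since $A_0$ is flat, its Lie derivative along $V$ is $D_0(A_0(V))$. This gives (3) with $\nu:=\rho N+i\kappa V$, which is bounded by Lemma 3.2.1. $\square$

**3.3 - The Weil–Petersson form.**

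**Lemma 3.3.1**

*If $\nu$ is a section of $\mathbb{R}N\oplus i\mathrm{T}S$ such that $D_0\nu$ is bounded with respect to $h$, then $\nu$ is bounded.*

**Proof:** Represent a cusp of $h$ as a quotient of $\{a+ib\ |\ b\geq1\}$ by a translation. Then $\nu$ is a family of real polynomials

$$\nu_0b+\nu_1(Z-a)+\nu_2(Z-a)^2/b,$$

whose coefficients are periodic in $a$. Its norm is comparable to $|\nu_0|+|\nu_1|+|\nu_2|$, and $D_0$ is differentiation at fixed $Z$. By hypothesis, the functions

$$b\partial_a\nu_2,\qquad b\partial_a\nu_1-2\nu_2,\qquad b\partial_a\nu_0-\nu_1,\qquad\partial_b(b\nu_0)$$

are bounded. The first bounds the oscillation of $\nu_2$ along horocycles, and the second bounds its mean, so that $\nu_2$ is bounded. The second and third then bound $\nu_1$ in the same manner. Integrating the fourth bounds $\nu_0$. $\square$

**Lemma 3.3.2**

*(1) For all $v$ and $v'$, with $\sigma:=\sigma_v$ and $\sigma':=\sigma_{v'}$,*

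$$\tau^*\omega_{\mathrm{WP}}(v,v')=\kappa^2\int_S\langle\sigma_{\mathrm{im}}\wedge\sigma'_{\mathrm{im}}\rangle.\tag{3.2}$$

*(2) If $d\tau(v)=0$, then $\sigma_{\mathrm{im}}=0$.*

**Proof:** Let $\mu$ be the harmonic Beltrami differential representing $d\tau(v)$. View it as the endomorphism $b:X\mapsto\mu\overline{X}$, which is bounded, symmetric, trace-free and Codazzi. By Ahlfors' lemma [1], the deformation of the hyperbolic metric defined by $\mu$ has derivative $2h(b\cdot,\cdot)$. It is realised by coframes with $\dot{\theta}=b$ and, by the Codazzi property, $\dot{a}=0$.

The $D_0$-closed forms $i\kappa b$ and $\dot{A}_0$ therefore both represent the derivative of the holonomy of $h$, and so differ by an exact form. By (3.1), both are bounded with respect to $h$. Lemmas 3.3.1 and 3.2.2(3) now yield

$$i\kappa\sigma_{\mathrm{im}}=i\kappa b+D_0\nu,\tag{3.3}$$

for some bounded section $\nu$. Consequently,

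$$\kappa^2\langle\sigma_{\mathrm{im}}\wedge\sigma'_{\mathrm{im}}\rangle-\kappa^2\langle b\wedge b'\rangle=i\kappa\,d\big(\langle\nu',b\rangle-\langle\nu,\sigma'_{\mathrm{im}}\rangle\big).$$

The right-hand side integrates to zero, since $b(\partial_x)$ and $\sigma'(\partial_x)$ tend to zero along the ends. Since $\kappa^2\langle b\wedge b'\rangle=2\,\mathrm{Im}(\overline{\mu}\mu')\mathrm{dArea}_h$, (1) follows.

Suppose now that $b=0$, and write $\nu=fN+i\kappa V$. The normal and tangential parts of (3.3) give

$$V=\kappa^{-2}J\nabla f\qquad\text{and}\qquad\sigma_{\mathrm{im}}=\nabla^{\mathrm{I}}V-fJ=J\big(\kappa^{-2}\mathrm{Hess}(f)-f\,\mathrm{Id}\big).$$

The function $f$ is bounded, and $\mathrm{I}$ is complete and of constant curvature. By Omori's maximum principle [14], for every $\varepsilon>0$, there is a point where $f>\sup f-\varepsilon$ and $\mathrm{Hess}(f)<\varepsilon\,\mathrm{Id}$. If $\sup f>0$, then $\det(\sigma_{\mathrm{im}})>0$ at such a point for small $\varepsilon$, contradicting Lemma 3.2.2(1). The same applies to $-f$. Thus $f=0$, and (2) follows. $\square$

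## 4 - The main identity.

**4.1 - Proof of Theorem 1.1.1.** Fix tangent vectors $v$ and $v'$. Let $\xi$, $\sigma$, $\varphi$ and $\eta_j$ be the objects attached to $v$ in Section 3.2, and denote by primes those attached to $v'$. All the integrals over $S$ below converge by Lemma 3.2.1.

**Lemma 4.1.1**

*We have $\int_S\langle\sigma\wedge\sigma'\rangle=0$ and*

$$\int_S\langle\sigma\wedge\varphi'\rangle+\langle\varphi\wedge\sigma'\rangle=\sum_{j=1}^n\langle\eta_j\times\eta'_j,\Pi_j\rangle.\tag{4.1}$$

**Proof:** The form $\langle\sigma\wedge\sigma'\rangle$ has the primitive $\langle\xi,\sigma'\rangle$ over $S$, and the decaying primitive $\langle\xi-\eta_j,\sigma'\rangle$ over the $j$'th end. By Stokes' Theorem, its integral is the sum of the periods of the differences of these primitives. These differences are the exact forms $d\langle\eta_j,\xi'\rangle$, and the first assertion follows.

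Now set

$$\Lambda[\xi,\xi']:=\langle\xi,\varphi'\rangle-\langle\xi',\varphi\rangle+\langle\xi\times\xi',F\rangle.$$

By Lemma 3.2.2(2), $D\varphi=-\sigma\times F$. Hence

$$\begin{aligned}
d\langle\xi,\varphi'\rangle&=\langle\sigma\wedge\varphi'\rangle-\langle(\xi\times\sigma')\wedge F\rangle,\\
-d\langle\xi',\varphi\rangle&=\langle\varphi\wedge\sigma'\rangle-\langle(\sigma\times\xi')\wedge F\rangle,\\
d\langle\xi\times\xi',F\rangle&=\langle(\sigma\times\xi'+\xi\times\sigma')\wedge F\rangle.
\end{aligned}$$

Thus $\Lambda[\xi,\xi']$ is a primitive of the integrand of (4.1). So too is $\Lambda[\xi-\eta_j,\xi'-\eta'_j]$, and this form decays over the $j$'th end, since $F$ is bounded. The difference of these two primitives is

$$\langle\eta_j,\varphi'+\xi'\times F\rangle-\langle\eta'_j,\varphi+\xi\times F\rangle-\langle\eta_j\times\eta'_j,F\rangle.$$

By Lemma 3.2.2(2), its period along $\gamma_j$ is

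$$\langle\eta_j,\eta'_j\times\Pi_j\rangle-\langle\eta'_j,\eta_j\times\Pi_j\rangle-\langle\eta_j\times\eta'_j,\Pi_j\rangle=\langle\eta_j\times\eta'_j,\Pi_j\rangle,$$

as desired. $\square$

We now evaluate both sides of (4.1). The real and imaginary parts of the first assertion of the lemma are

$$\int_S\langle\sigma_{\mathrm{re}}\wedge\sigma'_{\mathrm{re}}\rangle=\int_S\langle\sigma_{\mathrm{im}}\wedge\sigma'_{\mathrm{im}}\rangle\qquad\text{and}\qquad\int_S\langle\sigma_{\mathrm{re}}\wedge\sigma'_{\mathrm{im}}\rangle+\langle\sigma_{\mathrm{im}}\wedge\sigma'_{\mathrm{re}}\rangle=0.$$

The integrand of (4.1) expands as

$$2\langle\sigma_{\mathrm{re}}\wedge\sigma'_{\mathrm{re}}\rangle-2k\langle\sigma_{\mathrm{im}}\wedge\sigma'_{\mathrm{im}}\rangle+i(1+k)\big(\langle\sigma_{\mathrm{re}}\wedge\sigma'_{\mathrm{im}}\rangle+\langle\sigma_{\mathrm{im}}\wedge\sigma'_{\mathrm{re}}\rangle\big).$$

By (3.2), the left-hand side of (4.1) is therefore $2\tau^*\omega_{\mathrm{WP}}(v,v')$.

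For the right-hand side, we claim that, whenever $\eta,\eta'\in\mathfrak{g}$ induce the same variations of $(z_j,\zeta_j)$ as $v$ and $v'$,

$$\langle\eta\times\eta',K[z_j,\zeta_j]\rangle=-2\frac{d\zeta_j\wedge dz_j}{(\zeta_j-z_j)^2}(v,v').\tag{4.2}$$

By Möbius invariance, we may suppose that $(z_j,\zeta_j)=(0,\infty)$, so that $K[z_j,\zeta_j]=Z\partial_Z$. With the notation of (2.3), both sides of (4.2) then equal $-2(ca'-ac')$.

By (2.9) and (4.2), the right-hand side of (4.1) is $4\pi i\,\Omega(v,v')$. This proves (1.4). Finally, by (1.2),

$$\partial\mathcal{E}_k=2\pi\sum_{j=1}^n\frac{m_j\,dz_j}{z_j-\zeta_j},$$

so that $-\partial\overline{\partial}\mathcal{E}_k=d\partial\mathcal{E}_k=2\pi\Omega$. This proves (1.5). $\square$

**4.2 - Recovering the balancing identity.** Let $\mathcal{K}:=\sum_jm_jK[z_j,\zeta_j]$. If $v$ is generated by $\eta\in\mathfrak{g}$, then (4.2) gives

$$\Omega(v,v')=-\tfrac12\langle\eta,d\mathcal{K}(v')\rangle.$$

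Since $d\tau(v)=0$, it follows from (1.4) that $\mathcal{K}$ is locally constant. It is also equivariant, and so lies in the centre of $\mathfrak{g}$, which is trivial. This is (1.1). Alternatively, (1.1) follows by applying Stokes' Theorem to Lemma 2.4.1.

## 5 - Positivity.

**5.1 - An integral formula.** By (1.5), the Levi form of $-\mathcal{E}_k$ is a positive multiple of $\tau^*\omega_{\mathrm{WP}}(v,iv)$. The density for this quantity given by (3.2) has no sign. We correct it by an exact form, chosen using the point at infinity.

**Lemma 5.1.1**

*Suppose that $dz_j(v)=0$ for every $j$ such that $z_j=\infty$. Then, with $\chi:=\langle\xi_v,\epsilon\rangle$,*

$$\tau^*\omega_{\mathrm{WP}}(v,iv)=\kappa^2\int_S\big(|\chi|^2+|\det(\sigma_{\mathrm{re}})|+|\det(\sigma_{\mathrm{im}})|\big)\langle N,\epsilon_3\rangle\,\mathrm{dArea}.\tag{5.1}$$

**Proof:** Since $\sigma_{iv}=i\sigma$, (3.2) gives

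$$\tau^*\omega_{\mathrm{WP}}(v,iv)=\kappa^2\int_S\langle\sigma_{\mathrm{im}}\wedge\sigma_{\mathrm{re}}\rangle=\frac{\kappa^2}{2i}\int_S\langle\sigma\wedge\overline{\sigma}\rangle.\tag{5.2}$$

Set $\varrho:=\langle\xi_v,\epsilon_3\rangle$ and $\sigma^l:=\langle\sigma,\epsilon_l\rangle$. By (2.1),

$$d\varrho=\sigma^3+\chi(\theta^1+i\theta^2)\qquad\text{and}\qquad d\chi=\sigma^1-i\sigma^2-\chi\theta^3.\tag{5.3}$$

Consequently,

$$d\varrho\wedge d\overline{\varrho}+d\chi\wedge d\overline{\chi}=\langle\sigma\wedge\overline{\sigma}\rangle+i(\sigma^1\wedge\overline{\sigma}^2-\sigma^2\wedge\overline{\sigma}^1)-2i|\chi|^2\theta^1\wedge\theta^2+\overline{\chi}\Xi-\chi\overline{\Xi},$$

where

$$\Xi:=\sigma^3\wedge(\theta^1-i\theta^2)-(\sigma^1-i\sigma^2)\wedge\theta^3=\langle\sigma\times\mathrm{Id},\epsilon_2+i\epsilon_1\rangle.$$

By (2.7), $\sigma\times\mathrm{Id}=\mathrm{Tr}(\sigma)N\,\mathrm{dArea}=0$, so that $\Xi$ vanishes. Over $S$, we have $\theta^1\wedge\theta^2=\langle N,\epsilon_3\rangle\mathrm{dArea}$, and (2.7) also gives

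$$\sigma^1\wedge\overline{\sigma}^2-\sigma^2\wedge\overline{\sigma}^1=\langle\sigma\times\overline{\sigma},\epsilon_3\rangle=2\big(\det(\sigma_{\mathrm{re}})+\det(\sigma_{\mathrm{im}})\big)\theta^1\wedge\theta^2.$$

By Lemma 3.2.2(1), it follows that

$$\langle\sigma\wedge\overline{\sigma}\rangle=2i\big(|\chi|^2+|\det(\sigma_{\mathrm{re}})|+|\det(\sigma_{\mathrm{im}})|\big)\theta^1\wedge\theta^2+d(\varrho\,d\overline{\varrho}+\chi\,d\overline{\chi}).$$

It remains to check that the exact term integrates to zero. By (2.2) and (2.3), $\langle\eta_j,\epsilon\rangle=-2ict$, where $c$ is the coefficient of $Z^2$ in $\eta_j$. If $z_j=\infty$, then $c=0$ by hypothesis. Otherwise, $t=O(e^{-y})$ over the end. In both cases, $\chi$ is exponentially small by Lemma 3.2.1. By (5.3), so too are $d\chi$ and $d\varrho$. In particular, $\varrho$ is bounded, and the boundary terms tend to zero. $\square$

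**5.2 - The case of a totally ramified end.**

**Lemma 5.2.1**

*If $\phi$ does not take the value $\infty$ on $S$, then $\langle N,\epsilon_3\rangle>0$ everywhere.*

**Proof:** Let $f:=\langle N,\epsilon_3\rangle/t$, which is the derivative of $1/t$ along $N$. Since $\nabla_X(\epsilon_3/t)=X/t$, we have $df(X)=\langle BX,\epsilon_3\rangle/t$. At every critical point of $f$, therefore, $N=\pm\epsilon_3$. The negative sign would give $\phi=\infty$, so that $f$ is positive at all its critical points.

Over an end with $z_j=\infty$, $|f|\leq1/t$ tends to zero. Over any other end, we pass to the coordinates of (S2), in which the original point at infinity becomes some $w\in\mathbb{C}$. The original function $1/t$ becomes a positive multiple of $(|z-w|^2+t^2)/t$. For large $y$, we have $u+u_y>0$ and so, by (2.5), the derivative of this function along $N$ is at least

$$\mathcal{C}\big(2e^yu-2|w|-e^y(u+u_y)\big)=\mathcal{C}\big(e^y(u-u_y)-2|w|\big).$$

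Since $e^y(u-u_y)\sim r(1+\kappa)e^{(1-\kappa)y}$, this is eventually positive.

Thus $\liminf f\geq0$ along every end. If $f$ were non-positive somewhere, it would attain a non-positive minimum, which is impossible. $\square$

**Proof of Theorem 1.1.2(A):** The form $\tau^*\omega_{\mathrm{WP}}$ is Möbius-invariant. The tangent space of the orbit is a complex subspace contained in the kernel of $d\tau$. We may therefore suppose that $z_j=\infty$ and, after subtracting from $v$ a vector tangent to the orbit, that $dz_j(v)=0$.

Since $m_j=q$, the point $p_j$ is the only preimage of $\infty$ in $\overline{S}$. Lemmas 5.1.1 and 5.2.1 thus both apply, and $\tau^*\omega_{\mathrm{WP}}(v,iv)\geq0$. If equality holds, then $\sigma=0$ by Lemma 3.2.2(1), and $v$ is tangent to the orbit by Lemma 3.2.1. The result follows by (1.5). $\square$

**5.3 - Counterexamples.**

**Proof of Theorem 1.1.2(B):** For $q\geq3$, consider the cover of degree $q$ given by

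$$\phi(w):=\frac{qw^{q-1}}{(q-1)w^q+1},\qquad\phi'(w)=\frac{q(q-1)w^{q-2}(1-w^q)}{((q-1)w^q+1)^2}.$$

It has local degree $q-1$ at $p_0:=0$, local degree $2$ at each $q$'th root of unity, and no other ramification. Mark these $q+1$ points, and let $(S,e)$ be the $k$-surface given by (S1). Its extremities are $z_0=0$ and the $q$'th roots of unity.

Let $\varpi:=e^{2\pi i/q}$ and $R(w):=\varpi w$, so that $\phi\circ R=\varpi^{-1}\phi$. Let $e_z$ be the nearby surface in the stratum with $z_0=z$ and with all other extremities unchanged. By the uniqueness in (S1), rotating $e_z\circ R^{-1}$ by $\varpi^{-1}$ gives $e_{\varpi^{-1}z}$, up to a reparametrisation isotopic to the identity. Consequently, $\tau(e_{\varpi^{-1}z})=R_*\tau(e_z)$. The derivative $L$ of $z\mapsto\tau(e_z)$ at $0$ thus satisfies

$$L(\varpi^{-1}z)=R_*L(z).\tag{5.4}$$

The map $R$ is an isometry of $h$. Since the rotation angle at $p_0$ is a topological invariant, there is a coordinate $w$, conformal for $h$, in which $R(w)=\varpi w$ and the punctures are again $0$ and the $q$'th roots of unity. The cotangent space of Teichmüller space at $\tau(e)$ has the basis

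$$\frac{w^{l-2}dw^2}{w^q-1},\qquad1\leq l\leq q-2.$$

The eigenvalues of $R^*$, and so also of its transpose $R_*$, are therefore $\varpi,\cdots,\varpi^{q-2}$. These do not include $\varpi^{-1}$. Since the complex-linear part of $L$ also satisfies (5.4), it vanishes.

Let $v$ be the tangent vector to the family $(e_z)$ corresponding to $1\in\mathbb{C}$. We have shown that $d\tau(iv)=-i\,d\tau(v)$, so that

$$\tau^*\omega_{\mathrm{WP}}(v,iv)=-\omega_{\mathrm{WP}}\big(d\tau(v),i\,d\tau(v)\big)\leq0.$$

If equality held, then $d\tau(v)=d\tau(iv)=0$. Lemma 3.3.2(2) would give $\sigma_v=0$, and $v$ would be tangent to the Möbius orbit by Lemma 3.2.1. This is absurd, since $v$ is non-zero and fixes at least three distinct extremities. The Levi form of $-\mathcal{E}_k$ is thus strictly negative on $v$. $\square$

**5.4 - Embedded surfaces.**

**Proof of Theorem 1.2.1:** By Theorems 1.1.1 and 1.1.2(A), $\omega_k=\tau^*\omega_{\mathrm{WP}}$ is a closed, positive $(1,1)$-form on $\mathcal{M}_{0,n}$. In particular, $\tau$ is a local diffeomorphism.

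We claim that it is proper. Along a divergent sequence in $\mathcal{M}_{0,n}$, some cross ratio degenerates. After normalizing by Möbius maps, there are thus annuli $\{1<|z|<e^T\}$, with $T\to\infty$, which contain no extremities and have at least two on each side. The function $\frac12\log(|z|^2+t^2)$ is $1$-Lipschitz over $\mathbb{H}^3$, and its level sets are totally geodesic planes. For levels in $]0,T[$, each of these planes meets the surface in a closed convex curve separating the two groups of ends. By the coarea formula, one of these curves has length at most $\mathrm{Area}(S)/T$. By the Gauss–Bonnet Theorem, the area is constant. The metric $h$ thus has essential, non-peripheral curves whose lengths tend to zero, and this proves the claim.

It follows that $\tau$ is a covering map. Transporting markings by the Gauss map lifts $\tau$ to a self-map of Teichmüller space which commutes with the pure mapping class group. It therefore induces an isomorphism of fundamental groups, and is a diffeomorphism. $\square$

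## 6 - The limits in $k$.

**6.1 - Overview.** We now prove Theorem 1.2.2 by passing to the limit in (2.9) along a fixed loop. To obtain local uniformity, we consider a sequence of surfaces of degree $1$ for which $k$ tends to $0$ or to $1$, and whose sets $P$ of extremities converge to a set $P_\infty$ of $n$ distinct points of $\mathbb{C}$. We suppress the index of the sequence, and we identify $S$ with $\hat{\mathbb{C}}\setminus P$ using $\phi$.

We first express $F$ in Epstein's parametrisation [5]. At each finite point $z$ of $S$, there is a unique frame with third vector $N$ of the form

$$g(Z)=z+\frac{2e^{-w}Z}{1+2e^{-w}bZ},\qquad w\in\mathbb{R},\quad b\in\mathbb{C}.$$

Differentiating yields

$$A=\tfrac12e^wdz+(2b\,dz-dw)Z+2e^{-w}(b^2dz-db)Z^2.$$

If a real tangent vector $X$ has complex component $x$ in this frame, then, by (2.2) and (2.3),

$$iX=\tfrac12(x-\overline{x}Z^2),\qquad JX=\tfrac12(x+\overline{x}Z^2),\qquad N=iZ.$$

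Let $\vartheta$ and $\vartheta_\pm$ be the complex components of $\mathrm{Id}$ and $\mathrm{Id}\pm B$. Comparing with $A=aN+JB+i\,\mathrm{Id}$ gives

$$b=w_z,\qquad\vartheta_+=e^wdz,\qquad\overline{\vartheta}_-=4e^{-w}(dw_z-w_z^2dz).\tag{6.1}$$

Since $B>0$, both $|de|$ and $|\nabla N|$ are bounded by $e^w|dz|$. Likewise,

$$2F=\big(\vartheta_+-(1-k)\vartheta\big)+\Big(\tfrac{1-k}{2}\overline{\vartheta}_+-\tfrac{1+k}{2}\overline{\vartheta}_-\Big)Z^2.$$

The coefficients of $Z^2$ in $g_*\partial_Z$ and $g_*(Z^2\partial_Z)$ are $2e^{-w}b^2$ and $e^w/2$ respectively. We take the coefficient of $Z^2$ in (2.9), and discard the exact term in $dw_z$. Since $\gamma_j$ turns clockwise around $z_j$, we obtain, for any small anticlockwise circle around this point,

$$\frac{2\pi i}{z_j-\zeta_j}=\oint\frac{3+k}{2}w_z^2\,dz+\frac{1-k}{8}e^{2w}d\overline{z}-(1-k)e^{-w}w_z^2\,\vartheta.\tag{6.2}$$

**6.2 - Accessory parameters.** Suppose that $k\to1$. Set $\ell:=(1-\sqrt{k})/(1+\sqrt{k})$, and let $w_0$ be as in (1.6) for the set $P_\infty$.

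**Lemma 6.2.1**

*The functions $\hat{w}:=w+\frac12\log(\ell)$ converge to $w_0$, locally uniformly and in $W^{1,2}_{\mathrm{loc}}$, over $\mathbb{C}\setminus P_\infty$.*

**Proof:** By (6.1), $\hat{g}:=e^{2w}|dz|^2$ is the complete metric $\mathrm{I}((\mathrm{Id}+B)\cdot,(\mathrm{Id}+B)\cdot)$ over $S$. Since $\mathrm{Id}+B$ is Codazzi, its curvature is $(k-1)/\det(\mathrm{Id}+B)$, which lies in $[-\ell,0[$. By the Ahlfors–Yau Schwarz lemma [20], $\ell\hat{g}$ is bounded below by the Poincaré metric of $\hat{\mathbb{C}}\setminus P$. The latter converges locally uniformly to $e^{2w_0}|dz|^2$, which gives the required lower bound.

For the upper bound, let $\hat{B}:=(\mathrm{Id}-B)(\mathrm{Id}+B)^{-1}$. Since $\det(B)=k$, its eigenvalues $\lambda_\pm$ satisfy

$$\mathrm{artanh}(\lambda_+)+\mathrm{artanh}(\lambda_-)=2\,\mathrm{artanh}(\ell)\geq2\ell.$$

By (6.1),

$$\hat{g}(\hat{B}\cdot,\cdot)=\mathcal{B}[w]:=4w_{z\overline{z}}|dz|^2+4\,\mathrm{Re}\big((w_{zz}-w_z^2)dz^2\big),$$

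and this expression is Möbius-covariant.

Let $\pi:\mathbb{D}\to\hat{\mathbb{C}}\setminus P_\infty$ be the universal cover. Fix $R<1$, and let $h_R$ be the Poincaré metric of the disk $\mathbb{D}_R$ of radius $R$. Eventually, $\pi(\overline{\mathbb{D}}_R)$ avoids $P$, and $\ell\pi^*\hat{g}/h_R$ attains its maximum $H$ at an interior point of $\mathbb{D}_R$. Near this point, write $h_R=e^{2w_R}|dz|^2$ in the coordinate $z=\pi$, after a Möbius change of coordinate if necessary. At the maximum, $dw=dw_R$ and $\mathrm{Hess}(w-w_R)\leq0$, so that $\mathcal{B}[w]\leq\mathcal{B}[w_R]$.

The eigenvalues of $\mathcal{B}[w_R]$ with respect to $h_R$ are $1\pm s$, where $s$ is a constant multiple of the norm of the Schwarzian derivative of $\pi$. In particular, $s$ is bounded in terms of $R$. Thus $\lambda_\pm\leq\ell(1\pm s)/H$. If $H\geq1$, it follows that, for small $\ell$,

$$2\ell\leq2\ell/H+C_R\ell^3.$$

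Hence $\limsup H\leq1$. Letting $R$ tend to $1$ proves locally uniform convergence.

Finally, since $\hat{g}$ has negative curvature, $\hat{w}$ is subharmonic, and the masses of $\Delta\hat{w}$ are therefore locally uniformly bounded. For any cut-off function $\rho\geq0$, with $f:=\hat{w}-w_0$,

$$\int\rho|\nabla f|^2=-\int\rho f\Delta f+\frac12\int f^2\Delta\rho\to0.$$

This completes the proof. $\square$

We now average (6.2) over a fixed family of concentric circles around the limit of $z_j$. The last term tends to zero, since $|e^{-w}\vartheta|\leq|dz|$. Furthermore,

$$\frac{1-k}{8}e^{2w}=\frac{(1+\sqrt{k})^2}{8}e^{2\hat{w}}\to\frac12e^{2w_0}=2w_{0,z\overline{z}}.$$

By Lemma 6.2.1 and (1.6),

$$\frac{2\pi i}{z_j-\zeta_j}\to\oint2w_{0,z}^2\,dz+2w_{0,z\overline{z}}\,d\overline{z}=\oint2(w_{0,z}^2-w_{0,zz})\,dz=-2\pi ic_j.$$

This is the first limit of Theorem 1.2.2.

**6.3 - Ideal polyhedra.** Suppose now that $k\to0$. The convex set bounded by $S$ contains the convex hull $C(P)$ of $P$. We claim that it lies within distance $\mathrm{artanh}(\sqrt{k})$ of this hull. Indeed, consider a half-space containing $C(P)$, and let $f$ be the restriction to $S$ of the signed distance to its boundary. Each end is asymptotic to a geodesic ray in $C(P)$, so that $\limsup f\leq0$ along the ends. At a positive maximum of $f$, we have $B\geq\tanh(f)\mathrm{Id}$, so that $\tanh(f)\leq\sqrt{k}$. This proves the claim.

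The point $e(z)$ is the unique point at which an expanding horosphere centred on $z$ first touches this convex set, and $N(z)$ points towards $z$. Therefore $(e,N)$ converges, locally uniformly over $\hat{\mathbb{C}}\setminus P_\infty$, to the map defined in the same manner by $C(P_\infty)$. In particular, $w$ is locally uniformly bounded and so, by (6.1), the maps $(e,N)$ are locally uniformly Lipschitz.

The form $N\times\nabla N$ is the pull-back of a fixed smooth $\mathfrak{g}$-valued $1$-form on the unit tangent bundle of $\mathbb{H}^3$. Since $k\,de\to0$, the period $\Pi_j$ thus converges to the integral of this form along the limit of a small loop around $z_j$.

The limit loop passes once through each face and each edge of $C(P_\infty)$ ending at $z_j$. Over a face, $N$ is parallel. Over the edge from $z_j$ to $z_l$, it rotates about this edge through the angle $\alpha_{jl}$. Normalizing so that $(z_j,z_l)=(\infty,0)$, we see as in Lemma 2.4.1 that this edge contributes $\alpha_{jl}\epsilon_3=-i\alpha_{jl}K[z_j,z_l]$. By (2.9),

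$$K[z_j,\zeta_j]\to\frac{1}{2\pi}\sum_{l\neq j}\alpha_{jl}K[z_j,z_l].$$

The coefficient of $Z^2$ in this relation is the second limit of Theorem 1.2.2. $\square$

## Bibliography.

[1] Ahlfors L. V., Some remarks on Teichmüller's space of Riemann surfaces, *Ann. of Math.*, **74**, (1961), 171–191

[2] Bonsante F., Mondello G., Schlenker J. M., A cyclic extension of the earthquake flow I, *Geom. Topol.*, **17**, (2013), 157–234; II, *Ann. Sci. Éc. Norm. Supér.*, **48**, (2015), 811–859

[3] Charbonnier S., David F., Eynard B., Local properties of the random Delaunay triangulation model and topological 2D gravity, arXiv:1701.02580

[4] David F., Eynard B., Planar maps, circle patterns and 2D gravity, *Ann. Inst. Henri Poincaré D*, **1**, (2014), 139–183

[5] Epstein C. L., Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, (1984), arXiv:2401.12115

[6] Goldman W. M., The symplectic nature of fundamental groups of surfaces, *Adv. Math.*, **54**, (1984), 200–225

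[7] Hodgson C. D., Kerckhoff S. P., Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery, *J. Diff. Geom.*, **48**, (1998), 1–59

[8] Kobayashi S., The complex landslide flow and the method of integrable systems, arXiv:2404.13966

[9] Korevaar N., Kusner R., Solomon B., The structure of complete embedded surfaces with constant mean curvature, *J. Diff. Geom.*, **30**, (1989), 465–503

[10] Krasnov K., Schlenker J. M., On the renormalized volume of hyperbolic 3-manifolds, *Comm. Math. Phys.*, **279**, (2008), 637–668

[11] Lam W. Y., Pullback of symplectic forms to the space of circle patterns, arXiv:2404.17458

[12] Luo F., Luo Y., Rao Z., A rigidity theorem for convex sets in hyperbolic 3-space, arXiv:2602.23558

[13] Mazzoli F., Constant Gaussian curvature foliations and Schläfli formulas of hyperbolic 3-manifolds, arXiv:1910.06203

[14] Omori H., Isometric immersions of Riemannian manifolds, *J. Math. Soc. Japan*, **19**, (1967), 205–214

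[15] Rivin I., Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space, in *Analysis, algebra, and computers in mathematical research (Luleå, 1992)*, Dekker, (1994)

[16] Rosenberg H., Hypersurfaces of constant curvature in space forms, *Bull. Sci. Math.*, **117**, (1993), 211–239

[17] Smith G., Pointed $k$-surfaces, *Bull. Soc. Math. France*, **134**, (2006), 509–557

[18] Smith G., On an Enneper-Weierstrass-type representation of constant Gaussian curvature surfaces in 3-dimensional hyperbolic space, arXiv:1404.5006

[19] Smith G., On the asymptotic geometry of finite-type $k$-surfaces in three-dimensional hyperbolic space, *J. Eur. Math. Soc.*, **26**, (2024), 407–467, arXiv:1908.04834

[20] Yau S. T., A general Schwarz lemma for Kähler manifolds, *Amer. J. Math.*, **100**, (1978), 197–203

[21] Zhao X., The Weyl problem for planar CBB$(-1)$ surfaces in hyperbolic 3-space, arXiv:2610.35744

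[22] Zograf P. G., Takhtajan L. A., On Liouville's equation, accessory parameters, and the geometry of Teichmüller space for Riemann surfaces of genus 0, *Math. USSR-Sb.*, **60**, (1988), 143–161
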